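\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Quantum signal processing for commuting unitary tuples]
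{The query complexity of quantum signal processing for commuting unitary tuples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to absolute constants, how many queries to $d$ commuting unitaries are needed to block-encode an arbitrary trigonometric polynomial that has degree $n$ in each variable and is bounded by $1$ on the torus. For a normalization $2\le\alpha\le 2^d$, the answers for exact and for bounded error encodings are, respectively,
\[
 \frac{n\,d^{3/2}}{\sqrt{\log\alpha}}
 \qquad\text{and}\qquad
 \frac{n\,d^{3/2}}{\sqrt{\log(\alpha d)}}.
\]
We draw three consequences. First, with a bounded number of queries per unit of degree, the normalization must exceed the supremum norm by a factor that is exponential in $d$. This answers a question of Jing, Wang, Yu and Zhang. Second, we find the sharp order of the degree in the multivariable Fej\'er--Riesz theorem for polynomials with values in $[1,3]$; it is $n\sqrt d$. Third, our lower bounds also hold for block-encoded commuting Hermitian matrices.
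\end{abstract}

\maketitle

\section{Introduction}

Recall that a unitary matrix is called a block encoding of a matrix $X$, with normalization $\alpha$ and error $\eps$, if its upper left corner $A$ satisfies $\|X-\alpha A\|\le\eps$. Let $U=(U_1,\dots,U_d)$ be an unknown tuple of commuting unitaries. A query to $U$ applies one of the operators $I,U_1^{\pm1},\dots,U_d^{\pm1}$, selected by a control register. Multivariate quantum signal processing asks for a circuit that makes few queries and block-encodes $p(U)$ for a given polynomial $p$.

Let $\cP(d,n)$ be the set of all trigonometric polynomials
\[
 p(z)=\sum_{\eta\in\{-n,\dots,n\}^d}\widehat p(\eta)z^\eta
 \qquad\text{with}\qquad
 \|p\|_\infty=\sup_{z\in\bT^d}|p(z)|\le1 .
\]
Let $Q_\eps(d,n,\alpha)$ be the least $T$ such that every $p\in\cP(d,n)$ has a circuit with $T$ queries that block-encodes $p(U)$, for all $U$, with normalization $\alpha$ and error $\eps$. Only queries are counted; an algebraic form of the definition is given in Section \ref{sec:prelim}. Our main theorem gives the order of this quantity. Throughout, the symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide absolute constants only.

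\begin{thm}\label{thm:main}
Let $d,n\ge1$ and $2\le\alpha\le2^d$.
\begin{enumerate}[label=\normalfont{(\alph*)}]
\item For exact block encodings,
\[
 Q_0(d,n,\alpha)\asymp\frac{n\,d^{3/2}}{\sqrt{\log\alpha}} .
\]
\item If $\frac13\exp(-d^{1/8})\le\eps\le\frac13$, then
\[
 Q_\eps(d,n,\alpha)\asymp\frac{n\,d^{3/2}}{\sqrt{\log(\alpha d)}} .
\]
\end{enumerate}
\end{thm}

The upper bounds are Corollary \ref{cor:exact_upper} and Proposition \ref{prop:approx_upper}, and the lower bounds are Corollary \ref{cor:lower}. Each query in the circuit for (a) involves just one $U_j$. Hence (a) also holds in the model that charges separately for every controlled $U_j^{\pm1}$.

In one variable, every $p\in\cP(1,n)$ can be encoded exactly with $\alpha=1$ and $2n$ queries \cite{LC17,GSLW19,MW24}. Thus the degree alone governs the cost, and the supremum norm alone governs the normalization. The search for a counterpart in several variables goes back to Rossi and Chuang \cite{RC22}; see also \cite{BSS23,NKK23,LW25} and, for noncommuting inputs, \cite{Low26,SWY26}. Jing, Wang, Yu and Zhang \cite{JWYZ26} encode every $p\in\cP(d,n)$ with $2nd$ queries, but with a normalization given by a coefficient norm of $p$. In the last section of their paper, they ask whether the supremum norm suffices at the same query count. We show in Corollary \ref{cor:JWYZ} that it does not, even if one allows any constant multiple of this count, constant error, and any loss in normalization that is subexponential in $d$.

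The result closest to Theorem \ref{thm:main} is due to Wang, Zhuang, Dou, Chen and Guo \cite{WZD26}. They consider polynomials of \emph{total} degree $k\ge3$ in $d$ commuting Hermitian contractions, and prove that exact encoding with $\alpha=2$ costs $\asymp kd$ queries in the worst case. For polynomials of degree $n$ in each variable, their bounds leave the range between $nd$ and $nd^2$ open. Indeed, their hard examples are cubic expressions in Chebyshev polynomials, for which $kd$ is comparable to the sum of the degrees in the individual variables. These examples also become easy once a constant error is permitted \cite[Theorem 2]{WZD26}. The lower bounds in Theorem \ref{thm:main} exceed the sum of the individual degrees by a power of $d$, with or without error.

We now describe the contents of the paper. The upper bounds are proved in Section \ref{sec:upper}. The exact one is the routine part. It combines phase estimation with the polynomial kernel method \cite{FF21,LS23,BR23}, and a related construction appears in \cite{WZD26}. To save the factor $\sqrt{\log d}$ in (b), we use that the phase estimation state is much cheaper to recognize than to prepare, a principle familiar from quantum walk search \cite{MNRS11}.

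In Section \ref{sec:cube}, we study random multilinear forms on the discrete cube by means of the pseudoexpectations of Grigoriev \cite{Gri01} and Schoenebeck \cite{Sch08}. These were applied to block encodings in \cite{WZD26}. To handle a constant error, we compare a one parameter family of pseudoexpectations with genuine Riesz products.

Section \ref{sec:torus} contains the step that produces the exponent $3/2$. We place the cube inside the torus along a lattice spanned by dense sign vectors. Every Boolean variable then has degree $n$ in each $z_j$ on which it depends, but costs about $n\sqrt d$ queries when $\alpha$ is fixed and $\eps=0$.

Finally, Section \ref{sec:FR} gives the sharp degree bound for Fej\'er--Riesz factorizations, and Section \ref{sec:hermitian} carries the lower bounds over to the Hermitian model of \cite{WZD26}.

\section{Preliminaries on query circuits}\label{sec:prelim}

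We call a matrix valued function $\Lambda$ on $\bT^d$ a \emph{query} if it is diagonal with entries from $\{1,z_1^{\pm1},\dots,z_d^{\pm1}\}$. Let $\cF_T$ be the class of all matrix valued functions
\begin{equation}\label{eq:circuit}
 A(z)=W_T\Lambda_T(z)W_{T-1}\cdots W_1\Lambda_1(z)W_0,
\end{equation}
where the $\Lambda_k$ are queries and the $W_k$ are constant rectangular contractions. If we substitute $U$ for $z$ and dilate each $W_k$ to a unitary, using a new ancilla each time, we obtain a circuit with $T$ queries that has $A(U)$ as a corner. Conversely, on scalar inputs $U_j=z_j$, every corner of a circuit with $T$ queries has the form \eqref{eq:circuit}. By the spectral theorem, $Q_\eps(d,n,\alpha)$ is therefore the least $T$ such that for every $p\in\cP(d,n)$ there is a scalar $A\in\cF_T$ with
\[
 \|p-\alpha A\|_\infty\le\eps .
\]

The classes $\cF_T$ increase with $T$, and $\cF_S\cF_T\subset\cF_{S+T}$ whenever the sizes match. Each $\cF_T$ is closed under adjoints, direct sums, tensor products with identity matrices, and multiplication by constant contractions. It is thus also closed under convex combinations, which are compressions of direct sums.

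We need the quantum singular value transformation of Gily\'en, Su, Low and Wiebe in the following form; see \cite[Corollary 18 of the arXiv version]{GSLW19}.

\begin{thm}\label{thm:qsvt}
Let $X\in\cF_T$ take Hermitian values. If $f$ is an even or odd real polynomial of degree at most $r$ with $|f|\le1$ on $[-1,1]$, then $f(X)\in\cF_{rT}$.
\end{thm}

The \emph{spectrum} of a trigonometric polynomial is the set of exponents that occur in it. Let $\cB_T=\{\eta\in\bZ^d:\|\eta\|_1\le T\}$, and let $\Sigma(T)$ be the cone of all finite sums $\sum_k|q_k|^2$ in which every $q_k$ has spectrum in $\cB_T$. The following standard observation is the only property of circuits that enters our lower bounds.

\begin{lem}\label{lem:sos}
If $A\in\cF_T$ is scalar, then $1\pm\re A\in\Sigma(T)$.
\end{lem}

\begin{proof}
Write $A$ as in \eqref{eq:circuit}, and define columns $\psi_0=W_0$ and $\psi_k=W_k\Lambda_k\psi_{k-1}$. Then
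\[
 1-|A|^2=(1-\|\psi_0\|^2)+\sum_{k=1}^T\big\|(I-W_k^*W_k)^{1/2}\Lambda_k\psi_{k-1}\big\|^2\in\Sigma(T).
\]
Now use that $2(1\pm\re A)=|1\pm A|^2+(1-|A|^2)$.
\end{proof}

\section{Phase estimation and the upper bounds}\label{sec:upper}

Both upper bounds start from a representation of $p$ as the expected value of a fixed matrix in a product state.

\begin{lem}\label{lem:kernel}
Let $1<\beta\le2^d$ and $N=\lceil6n\sqrt{d/\log\beta}\,\rceil$. There is a column $\varphi\in\cF_N$ of polynomials in one variable, with spectra in $\{0,\dots,N\}$ and with $\|\varphi\|=1$ on $\bT$, such that the following holds. For every $p\in\cP(d,n)$ there is a constant diagonal matrix $G$ with $\|G\|\le\beta$ and
\[
 p(z)=\Phi(z)^*G\,\Phi(z),\qquad\text{where }\ \Phi(z)=\varphi(z_1)\otimes\dots\otimes\varphi(z_d).
\]
If $p$ is real, then so is $G$.
\end{lem}

\begin{proof}
Put $a_k=\sqrt{2/(N+2)}\,\sin\frac{(k+1)\pi}{N+2}$ and $a(z)=\sum_{k=0}^Na_kz^k$. The Fej\'er--Korovkin kernel $K=|a|^2$ is even, and satisfies $\widehat K(0)=1$ and $\widehat K(1)=\cos\frac{\pi}{N+2}$. Since $\theta^2\le\frac{\pi^2}{2}(1-\cos\theta)$ on $[-\pi,\pi]$, we have
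\[
 \int_{-\pi}^\pi\theta^2K(e^{i\theta})\frac{d\theta}{2\pi}\le\frac{\pi^4}{4N^2}.
\]
If $q$ is a trigonometric polynomial of degree at most $n$ in one variable, then Taylor's formula and Bernstein's inequality $\|q''\|_\infty\le n^2\|q\|_\infty$ give
\[
 \|K*q-q\|_\infty\le\frac{\pi^4n^2}{8N^2}\|q\|_\infty\le\frac{13n^2}{N^2}\|q\|_\infty .
\]
As $N\ge6n$, the last constant is less than $\frac12$. Convolution with $K$ is thus invertible on these polynomials, and its inverse has norm at most $\exp(26n^2/N^2)\le\beta^{1/d}$. Applying the inverse to $p$ in one variable after another, we find $q$ of degree at most $n$ in each variable with $\|q\|_\infty\le\beta$ and $K^{\otimes d}*q=p$. If $p$ is real, then so is $q$.

Let $Z$ be the group of roots of unity of order $2N+1$, and set
\[
 \varphi(z)=(2N+1)^{-1/2}\big(a(z\overline\zeta)\big)_{\zeta\in Z},
 \qquad
 G=\diag\big(q(\zeta):\zeta\in Z^d\big).
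\]
For polynomials of degree at most $2N$, the mean over $Z$ equals the mean over $\bT$. Hence $\|\varphi(z)\|=1$ and $\Phi^*G\Phi=K^{\otimes d}*q=p$. Finally, $\varphi(z)$ is the product of the isometry $(2N+1)^{-1/2}(\overline\zeta{}^{\,k})_{\zeta,k}$, the matrix $\diag(1,z,\dots,z^N)$ and the unit vector $(a_k)$. The middle factor is a product of $N$ queries, so $\varphi\in\cF_N$.
\end{proof}

We have $\Phi\in\cF_{dN}$ and $N\le7n\sqrt{d/\log\beta}$. The choice $\beta=\alpha$ therefore gives the upper bound in Theorem \ref{thm:main} (a).

\begin{cor}\label{cor:exact_upper}
If $1<\alpha\le2^d$, then $Q_0(d,n,\alpha)\le14\,n\,d^{3/2}/\sqrt{\log\alpha}$.
\end{cor}

If an error is allowed, we can take $\beta$ to be a power of $d$ and amplify afterwards. The point is that the amplification does not have to prepare $\Phi$ again.

\begin{prop}\label{prop:approx_upper}
If $2\le\alpha\le2^d$ and $\frac13\exp(-d^{1/8})\le\eps\le\frac13$, then
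\[
 Q_\eps(d,n,\alpha)\lesssim\frac{n\,d^{3/2}}{\sqrt{\log(\alpha d)}} .
\]
\end{prop}

\begin{proof}
Let $\beta=d^{1/32}$. If $\alpha\ge\beta$, then $\log(\alpha d)\le33\log\alpha$, and Corollary \ref{cor:exact_upper} applies. So assume that $2\le\alpha<\beta$. Then $\log(\alpha d)\le33\log\beta$. Given $p\in\cP(d,n)$, take $N,\varphi,\Phi,G$ from Lemma \ref{lem:kernel}. It suffices to find $A\in\cF_T$ with $T\lesssim dN$ and $\|p-2A\|_\infty\le\eps$, since we may then multiply $A$ by $2/\alpha$.

To work with Hermitian matrices, put
\[
 \widetilde G=\frac1\beta\begin{bmatrix}0&G\\G^*&0\end{bmatrix},\qquad
 \widetilde p=\begin{bmatrix}0&p\\\overline p&0\end{bmatrix},\qquad
 \Psi=\Phi\oplus\Phi,\qquad \Pi=\Psi\Psi^* .
\]
Thus $\Psi$ is isometric and $\Psi^*\widetilde G\Psi=\widetilde p/\beta$. Let $\Pi_j(z)$ act as $\varphi(z_j)\varphi(z_j)^*$ on the $j$-th tensor factor of both summands. The $\Pi_j$ are commuting projections with product $\Pi$. Their mean $Y=\frac1d\sum_j\Pi_j$ belongs to $\cF_{2N}$. It is the identity on the range of $\Pi$, and its eigenvalues on the kernel of $\Pi$ lie in $[0,\rho]$, where $\rho=1-1/d$.

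Let $C_k$ be the Chebyshev polynomial of degree $k$, and let $f(s)=C_k(s/\rho)/C_k(1/\rho)$. Then $|f|\le1$ on $[-1,1]$ and $f(1)=1$. Since $d\ge2^{32}$, we have $C_k(1/\rho)\ge\frac12(1+\sqrt{2/d})^k\ge\frac12e^{k/\sqrt d}$, and hence $\|f(Y)-\Pi\|\le2e^{-k/\sqrt d}$. Put
\[
 X=f(Y)\widetilde Gf(Y),\qquad X_0=\Pi\widetilde G\Pi=\Psi(\widetilde p/\beta)\Psi^* .
\]
Then $\|X-X_0\|\le4e^{-k/\sqrt d}$, and $X\in\cF_{4kN}$ by Theorem \ref{thm:qsvt}.

Lemma \ref{lem:amplifier} in the appendix provides an odd real polynomial $g$ of degree
\[
 r\lesssim\beta^4\log(\beta/\eps)\lesssim d^{1/4}
\]
such that $|g|\le1$ on $[-1,1]$ and $|g(s)-\beta s/2|\le\eps/4$ for $|s|\le1/\beta$. In particular, $\Psi^*g(X_0)\Psi=g(\widetilde p/\beta)$ is within $\eps/4$ of $\widetilde p/2$. Choose
\[
 k=\big\lceil\sqrt d\,\log(32r^3/\eps)\big\rceil\lesssim d^{5/8}.
\]
By Lemma \ref{lem:lipschitz}, $\|g(X)-g(X_0)\|\le2r^3\|X-X_0\|\le\eps/4$. The upper right entry $A$ of $\Psi^*g(X)\Psi$ therefore satisfies $\|p-2A\|_\infty\le\eps$. A second application of Theorem \ref{thm:qsvt} shows that $A\in\cF_T$ with $T=2dN+4krN\lesssim dN$.
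\end{proof}

\section{Multilinear forms on the discrete cube}\label{sec:cube}

Let $V=\{1,\dots,D\}\times\{1,\dots,m\}$. We call the sets $\{i\}\times\{1,\dots,m\}$ the \emph{parts} of $V$. A \emph{transversal} is a subset of $V$ with exactly one element in each part. For $x\in\{\pm1\}^V$ and $S\subset V$, write $x^S=\prod_{v\in S}x_v$. By a \emph{$D$-linear form} we mean a real linear combination of the monomials $x^\omega$ with $\omega$ a transversal. Let $\cS(w)$ be the cone of sums of squares of real polynomials of degree at most $w$, regarded as functions on $\{\pm1\}^V$. The mean $\bE_x$ and the norm $\|\cdot\|_2$ of a function on the cube refer to the uniform probability measure.

The aim of this section is the following result.

\begin{prop}\label{prop:cube}
There are absolute constants $\delta>0$ and $D_0,m_0\in\mathbb N$ with the following property. If $D\ge D_0$, $m\ge m_0$ and $w=\delta Dm$, then there is a $D$-linear form $P$ with $\|P\|_\infty\le1$ such that for all $\alpha>0$:
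\begin{enumerate}[label=\normalfont{(\alph*)}]
\item If $\alpha-P\in\cS(w)$, then $\alpha\ge2^{D/4}$.
\item If there is a function $F$ with $\alpha\pm F\in\cS(w)$ and $\|F-P\|_\infty\le\frac13$, then $\alpha m\ge2^{D/4}$.
\end{enumerate}
\end{prop}

We first fix the constants. Let $\gamma=2^{-20}$ and $\Ent(u)=-u\log u-(1-u)\log(1-u)$. Since $\frac12(1+e^{-\gamma})<1$ and $\frac12(1+e^{-4})<e^{-3/5}$, we can choose $0<\delta\le\gamma/16$, $m_0\ge1/\delta$ and $c_0>0$ such that $\kappa=2^{1/m_0}e^{\Ent(2\delta)}$ satisfies
\begin{equation}\label{eq:constants}
 \kappa\,\frac{1+e^{-\gamma}}2\le e^{-c_0}
 \qquad\text{and}\qquad
 \kappa\,\frac{1+e^{-4}}2\le e^{-3/5}.
\end{equation}
We then choose $D_0\ge8$ such that $e^{-D/10}+D^2e^{-c_0D}\le10^{-3}$ for all $D\ge D_0$. Given $D\ge D_0$ and $m\ge m_0$, put
\[
 M=2^Dm,\qquad \ell=\frac{\gamma m}2,\qquad \tau=\sqrt{\frac D{2^{D+1}}} .
\]
With these choices,
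\begin{equation}\label{eq:parameters}
 \tau^2M=\frac{Dm}2,\qquad \frac1{2\tau}\ge2^{D/4}\ge4,\qquad D\le w\le\frac{D\ell}8 .
\end{equation}

Suppose that $\omega_1,\dots,\omega_M$ are transversals and $\sigma_1,\dots,\sigma_M$ are signs. For $J\subset\{1,\dots,M\}$, let $\omega_J$ be the symmetric difference of the sets $\omega_j$ with $j\in J$, and let $\sigma^J=\prod_{j\in J}\sigma_j$. Our form will be
\[
 P=\frac1{2\tau M}\sum_{j=1}^M\sigma_jx^{\omega_j}.
\]
For $t\in[-1,1]$, we also consider the nonnegative Riesz product $\mu_t$ and its truncation $\lambda_t$,
\[
 \mu_t=\prod_{j=1}^M(1+t\sigma_jx^{\omega_j})=\sum_Jt^{|J|}\sigma^Jx^{\omega_J},
 \qquad
 \lambda_t=\sum_{|J|\le\ell}t^{|J|}\sigma^Jx^{\omega_J}.
\]
The part of $\mu_t-\lambda_t$ of degree at most $2w$ is
\[
 r_t=\sum_{|J|>\ell,\ |\omega_J|\le2w}t^{|J|}\sigma^Jx^{\omega_J}.
\]

\begin{lem}\label{lem:random}
The transversals and the signs can be chosen so that
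\begin{enumerate}[label=\normalfont{(\roman*)}]
\item $|\omega_J|\ge D|J|/2$ whenever $|J|\le2\ell$,
\item $\|P\|_\infty\le1$, and
\item $\|r_\tau\|_2\le\frac1{10}$ and $\|r_{-\tau}\|_2\le\frac1{10}$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose all $\omega_j$ and $\sigma_j$ independently and uniformly at random. We show that each of the three conditions fails with probability at most $\frac14$.

(i) Fix $J$ with $1\le s=|J|\le\gamma m$, and reveal the $sD$ elements of the sets $\omega_j$, $j\in J$, one at a time. Each of them repeats an earlier one with conditional probability at most $s/m$. If there are $R$ repetitions, then at least $sD-2R$ elements occur exactly once, and these belong to $\omega_J$. So $|\omega_J|<sD/2$ forces $R>sD/4$, which has probability at most $2^{sD}(s/m)^{sD/4}=(16s/m)^{sD/4}$. Since $16s/m\le2^{-16}$ and $D/4-1\ge D/8$,
\[
 \binom Ms\Big(\frac{16s}m\Big)^{sD/4}
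 \le\Big(16e\,2^D\Big(\frac{16s}m\Big)^{D/4-1}\Big)^s
 \le(16e\,2^{-D})^s\le5^{-s}.
\]
The sum of these bounds over $s\ge1$ is $\frac14$.

(ii) For fixed $x$, Hoeffding's inequality shows that $|P(x)|>1$ has probability at most $2e^{-2\tau^2M}=2e^{-Dm}$. There are $2^{Dm}$ points $x$, and $2(2/e)^{Dm}\le\frac14$.

(iii) Let $\pi_s$ be the probability that $|\omega_J|\le2w$ for a fixed $J$ of size $s$. The functions $\sigma^J$ are orthonormal, so for $t=\pm\tau$,
\begin{equation}\label{eq:second_moment}
 \bE\|r_t\|_2^2=\sum_{s>\ell}\binom Ms\tau^{2s}\pi_s\le\sum_{s>\ell}\frac{(Dm/2)^s}{s!}\,\pi_s .
\end{equation}
The intersections of $\omega_J$ with the $D$ parts are independent. Identify one part with $\{1,\dots,m\}$. The probability that $\omega_J$ meets it in a prescribed set $S$ equals
\[
 \bE_x\Big[x^S\Big(\frac{x_1+\dots+x_m}m\Big)^s\Big]
 \le2^{-m}\sum_{k=0}^m\binom mk\Big|1-\frac{2k}m\Big|^s
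 \le2\Big(\frac{1+e^{-2s/m}}2\Big)^m .
\]
In the last step we used the symmetry $k\mapsto m-k$ and the bound $0\le1-2k/m\le e^{-2k/m}$ for $k\le m/2$. As $V$ has at most $e^{\Ent(2\delta)Dm}$ subsets of size at most $2w$, we obtain
\[
 \pi_s\le\Big(\kappa\,\frac{1+e^{-2s/m}}2\Big)^{Dm}.
\]
By \eqref{eq:constants}, the terms of \eqref{eq:second_moment} with $s>2m$ contribute at most $e^{Dm/2}e^{-3Dm/5}=e^{-Dm/10}$. For $\ell<s\le2m$ we have $\pi_s\le e^{-c_0Dm}$, and
\[
 \sum_{s\le2m}\frac{(Dm/2)^s}{s!}\le\Big(\frac D4\Big)^{2m}\sum_{s\ge0}\frac{(2m)^s}{s!}\le D^{2m}.
\]
Consequently,
\[
 \bE\|r_t\|_2^2\le e^{-Dm/10}+(D^2e^{-c_0D})^m\le10^{-3}.
\]
By Markov's inequality, each of the two bounds in (iii) fails with probability at most $\frac1{10}$.
\end{proof}

Fix such a choice, and define linear functionals by $\cL_t(F)=\bE_x[F\lambda_t]$. For $t=\pm1$, the next lemma is the argument of Grigoriev \cite{Gri01} and Schoenebeck \cite{Sch08}. We include the proof because $D$ is not fixed here.

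\begin{lem}\label{lem:positive}
Let $t\in[-1,1]$. Then $\cL_t(1)=1$, $\cL_t(P)=t/(2\tau)$, and $\cL_t\ge0$ on $\cS(w)$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:random} (i), the sets $\omega_J$ with $|J|\le\ell$ are distinct. Since $\ell\ge1$, this gives the first two assertions.

For $y\in\{\pm1\}^M$, define a functional $\cL^y$ by $\cL^y(x^S)=y^J$ if $S=\omega_J$ with $|J|\le\ell$, and $\cL^y(x^S)=0$ if there is no such $J$. Then $\cL_t$ is the expected value of $\cL^y$ when the $y_j$ are independent signs with means $t\sigma_j$. So it suffices to show that $\cL^y\ge0$ on $\cS(w)$.

For sets $S,S'$ of size at most $w$, write $S\sim S'$ if $S\triangle S'=\omega_J$ for some $|J|\le\ell$. In that case, (i) and \eqref{eq:parameters} give $|J|\le4w/D\le\ell/2$. Hence $\sim$ is an equivalence relation. In each class fix a set $S_0$, and write $S\triangle S_0=\omega_{J(S)}$ with $|J(S)|\le\ell/2$ for the members $S$ of the class. Then $\cL^y(x^Sx^{S'})$ equals $y^{J(S)}y^{J(S')}$ if $S\sim S'$, and vanishes otherwise. For real coefficients $c_S$, it follows that
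\[
 \cL^y\Big(\Big(\sum_{|S|\le w}c_Sx^S\Big)^2\Big)
 =\sum_{\text{classes }\mathcal C}\Big(\sum_{S\in\mathcal C}c_Sy^{J(S)}\Big)^2\ge0 .\qedhere
\]
\end{proof}

Regarding a pseudoexpectation as a truncated density is the idea behind pseudocalibration \cite{BHK19}. We use it at two scales. For $|t|\le1$, the functional $\cL_t$ is positive on squares, and for $t=\pm\tau$ it is close to a positive measure.

\begin{proof}[Proof of Proposition \ref{prop:cube}]
(a) Applying $\cL_1$ to $\alpha-P$ gives $\alpha\ge1/(2\tau)\ge2^{D/4}$.

(b) The function $u(t)=\cL_t(F)$ is a polynomial of degree at most $\ell$. By Lemma \ref{lem:positive}, $|u|\le\alpha$ on $[-1,1]$. Bernstein's inequality gives $|u'|\le2\ell\alpha$ on $[-\frac12,\frac12]$, so
\begin{equation}\label{eq:slow}
 u(\tau)-u(-\tau)\le4\tau\ell\alpha=2\tau\gamma m\alpha .
\end{equation}

Now let $t=\pm\tau$. For every function $R$ of degree at most $2w$, we have
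\[
 \cL_t(R)=\bE_x[R\mu_t]-\bE_x[Rr_t].
\]
The choice $R=1$ and Lemma \ref{lem:random} (iii) show that $\bE_x\mu_t\le\frac{11}{10}$. We may also take $R=F-P$, because $\alpha+F\in\cS(w)$ and $D\le w$. Since $\mu_t\ge0$, this yields
\[
 |\cL_t(F-P)|\le\tfrac13\big(\bE_x\mu_t+\|r_t\|_2\big)\le\tfrac25 .
\]
As $\cL_{\pm\tau}(P)=\pm\frac12$, we conclude that $u(\tau)-u(-\tau)\ge\frac15$. Together with \eqref{eq:slow}, this gives
\[
 \alpha m\ge\frac1{10\gamma\tau}\ge\frac1{2\tau}\ge2^{D/4}.\qedhere
\]
\end{proof}

\section{Lower bounds on the torus}\label{sec:torus}

We will pass from the cube to the torus by substituting $x_v=\re z^{h_v}$. In \cite{WZD26}, this is done with multiples $h_v$ of the coordinate vectors, followed by an average over roots of unity. We choose the $h_v$ so that they are small in $\ell^\infty$, while all their integer combinations are large in $\ell^1$. Such vectors come from the classical fact that random sign matrices embed Euclidean spaces into $\ell^1$; see \cite{Sch81}. Here is the version we need, with a short proof.

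\begin{lem}\label{lem:signs}
Let $m\ge1$ and $b=256m$. There are $g_1,\dots,g_m\in\{\pm1\}^b$ such that
\[
 \Big\|\sum_{i=1}^m\nu_ig_i\Big\|_1\ge64m\|\nu\|_2\ge64\sqrt m\,\|\nu\|_1
 \qquad(\nu\in\bR^m).
\]
\end{lem}

\begin{proof}
Let $\xi_1,\dots,\xi_b$ be independent uniform elements of $\{\pm1\}^m$. By Khintchine's inequality, $\bE|\langle\xi_j,\nu\rangle|\ge\frac12$ for every unit vector $\nu$. Symmetrization and the contraction principle \cite[Lemma 6.3 and Theorem 4.12]{LT91}, each of which costs a factor of $2$, give
\[
 \bE\sup_{\|\nu\|_2=1}\Big|\sum_{j=1}^b\big(|\langle\xi_j,\nu\rangle|-\bE|\langle\xi_j,\nu\rangle|\big)\Big|
 \le4\,\bE\Big\|\sum_{j=1}^b\xi_j\Big\|_2\le4\sqrt{bm}=64m .
\]
For some outcome, we thus have $\sum_j|\langle\xi_j,\nu\rangle|\ge128m-64m$ for all unit vectors $\nu$. Let the $g_i$ be the columns of the matrix with rows $\xi_j$.
\end{proof}

The following transference lemma is the main step.

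\begin{lem}\label{lem:transfer}
Let $256Dm\le d$. There is a linear map $\cE$ from trigonometric polynomials on $\bT^d$ to functions on $\{\pm1\}^V$ with the following properties.
\begin{enumerate}[label=\normalfont{(\alph*)}]
\item $\cE1=1$ and $\|\cE f\|_\infty\le\|f\|_\infty$.
\item Every $D$-linear form $P$ with $\|P\|_\infty\le1$ equals $\cE p$ for some real $p\in\cP(d,n)$.
\item If $T\le32n\sqrt m\,w$, then $\cE$ maps $\Sigma(T)$ into $\cS(w)$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $D$ disjoint blocks of $256m$ coordinates in $\{1,\dots,d\}$. For $v=(i,k)\in V$, let $h_v\in\bZ^d$ be equal to $ng_k$ on the $i$-th block and to zero elsewhere. Adding the estimates of Lemma \ref{lem:signs} over the blocks, we get
\begin{equation}\label{eq:lattice}
 \Big\|\sum_{v\in V}\nu_vh_v\Big\|_1\ge64n\sqrt m\,\|\nu\|_1\qquad(\nu\in\bR^V).
\end{equation}
In particular, the $h_v$ are linearly independent. Hence, for every $x\in\{\pm1\}^V$, the set
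\[
 \Theta_x=\{z\in\bT^d:z^{h_v}=x_v\text{ for all }v\in V\}
\]
is not empty. It is a coset of the closed subgroup $L^\perp\subset\bT^d$ that annihilates the lattice $L=\sum_v\bZ h_v$. Define $(\cE f)(x)$ to be the mean of $f$ over $\Theta_x$ with respect to the translated Haar measure of $L^\perp$. Then (a) is clear. A character $z^\eta$ is trivial on $L^\perp$ precisely when $\eta\in L$, so
\begin{equation}\label{eq:characters}
 \cE z^\eta=
 \begin{cases}
  \prod_vx_v^{\nu_v}&\text{if }\eta=\sum_v\nu_vh_v\text{ with }\nu\in\bZ^V,\\
  0&\text{if }\eta\notin L.
 \end{cases}
\end{equation}

(b) Let $p(z)=P\big((\re z^{h_v})_{v\in V}\big)$. Since $P$ is affine in each variable, it is bounded by $1$ on $[-1,1]^V$, and so $\|p\|_\infty\le1$. As $v$ runs through a transversal, the vectors $h_v$ have disjoint supports and entries in $\{0,\pm n\}$. Thus $p\in\cP(d,n)$. On $\Theta_x$, the function $p$ has the constant value $P(x)$.

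(c) Let $q$ have spectrum in $\cB_T$. Sorting its exponents by their residue classes modulo $L$, we can write $q=\sum_kz^{\eta_k}q_k$, where the $\eta_k\in\cB_T$ are distinct modulo $L$ and each $q_k$ has spectrum in $L\cap\cB_{2T}$. By \eqref{eq:characters}, the map $\cE$ annihilates the cross terms of $|q|^2$. Moreover, $q_k$ is constant on each $\Theta_x$. Therefore,
\[
 \cE|q|^2=\sum_k|\cE q_k|^2 .
\]
By \eqref{eq:lattice} and \eqref{eq:characters}, $\cE q_k$ has degree at most $2T/(64n\sqrt m)\le w$. Splitting it into real and imaginary parts, we see that $\cE|q|^2\in\cS(w)$.
\end{proof}

We can now prove the lower bounds, in a stronger form that does not mention circuits.

\begin{thm}\label{thm:lower}
Let $d,n\ge1$ and $\alpha\ge2$.
\begin{enumerate}[label=\normalfont{(\alph*)}]
\item There is a real $p\in\cP(d,n)$ such that $\alpha-p\in\Sigma(T)$ implies
\[
 T\gtrsim n\,d^{3/2}/\sqrt{\log\alpha}.
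\]
\item There is a real $p\in\cP(d,n)$ such that, if some $f$ satisfies $\alpha\pm f\in\Sigma(T)$ and $\|f-p\|_\infty\le\frac13$, then
\[
 T\gtrsim n\,d^{3/2}/\sqrt{\log(\alpha d)}.
\]
\end{enumerate}
\end{thm}

\begin{proof}
Put $\beta=\alpha$ in case (a) and $\beta=\alpha d$ in case (b). In case (a), we also write $f=p$. Let $D$ be the least integer with $D\ge D_0$ and $2^{D/4}>\beta$, so that $D\asymp\log\beta$. Let $m=\lfloor d/(256D)\rfloor$. We have to show that $T\gtrsim nd^{3/2}/\sqrt D$.

Suppose first that $m<m_0$, so that $d\lesssim D$. Take $p=\re(z_1\cdots z_d)^n$. Its coefficient at $(n,\dots,n)$ is $\frac12$, so this exponent also belongs to the spectrum of $f$. That spectrum lies in $\cB_{2T}$. Hence $T\ge nd/2\gtrsim nd^{3/2}/\sqrt D$.

Suppose now that $m\ge m_0$. Let $P$ and $w=\delta Dm$ be as in Proposition \ref{prop:cube}, and use Lemma \ref{lem:transfer} to find a real $p\in\cP(d,n)$ with $\cE p=P$. Assume that $T\le32n\sqrt m\,w$. In case (a), we get $\alpha-P\in\cS(w)$, and hence $\beta=\alpha\ge2^{D/4}$. In case (b), the function $F=\cE f$ satisfies $\alpha\pm F\in\cS(w)$ and $\|F-P\|_\infty\le\frac13$, and hence $\beta\ge\alpha m\ge2^{D/4}$. Both conclusions contradict the choice of $D$. Since $m\ge d/(512D)$, it follows that
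\[
 T>32\,\delta\,nDm^{3/2}\gtrsim\frac{n\,d^{3/2}}{\sqrt D}.\qedhere
\]
\end{proof}

\begin{cor}\label{cor:lower}
For all $d,n\ge1$, $\alpha\ge2$ and $0\le\eps\le\frac13$,
\[
 Q_0(d,n,\alpha)\gtrsim\frac{n\,d^{3/2}}{\sqrt{\log\alpha}}
 \qquad\text{and}\qquad
 Q_\eps(d,n,\alpha)\gtrsim\frac{n\,d^{3/2}}{\sqrt{\log(\alpha d)}} .
\]
\end{cor}

\begin{proof}
Let $p$ be the polynomial from the relevant part of Theorem \ref{thm:lower}, and let $A\in\cF_T$ satisfy $\|p-\alpha A\|_\infty\le\eps$. Since $p$ is real, $f=\alpha\re A$ satisfies $\|p-f\|_\infty\le\eps$. Moreover, $\alpha\pm f\in\Sigma(T)$ by Lemma \ref{lem:sos}.
\end{proof}

This completes the proof of Theorem \ref{thm:main}. Solving the second inequality for $\alpha$ gives the answer to the question from \cite{JWYZ26}, whose query count corresponds to $C=2$.

\begin{cor}\label{cor:JWYZ}
There is an absolute constant $c>0$ such that for all $d,n\ge1$, $\alpha\ge2$ and $C\ge1$,
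\[
 Q_{1/3}(d,n,\alpha)\le Cnd
 \quad\Longrightarrow\quad
 \alpha\ge d^{-1}\exp(cd/C^2).
\]
\end{cor}

In the other direction, Corollary \ref{cor:exact_upper} shows that $17nd$ queries suffice for an exact encoding with normalization $2^d$, whatever the value of $n$.

\begin{rem}
For fixed $\alpha$, the two estimates in Theorem \ref{thm:main} differ by a factor of order $\sqrt{\log d}$. We have not located the transition between them in the range $0<\eps<\frac13\exp(-d^{1/8})$. Also, the circuit in Proposition \ref{prop:approx_upper} queries different $U_j$ in superposition. If every controlled $U_j^{\pm1}$ is charged separately, then our results determine the bounded error complexity only up to this factor.
\end{rem}

\section{An application to Fej\'er--Riesz factorization}\label{sec:FR}

Every strictly positive trigonometric polynomial $f$ on $\bT^d$ is a sum of squared moduli of polynomials \cite{Dri04}. In contrast with the case $d=1$, the degrees of these polynomials may have to exceed that of $f$. Upper bounds for them have been obtained by the kernel method; see \cite{BR23}. Theorem \ref{thm:lower} shows that for uniformly positive $f$, this method gives the correct dependence on both the degree and the dimension.

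\begin{cor}\label{cor:FR}
Let $2\le\alpha\le2^d$. Let $N$ be the least integer such that every real trigonometric polynomial $f$ on $\bT^d$, of degree at most $n$ in each variable and with $\alpha-1\le f\le\alpha+1$, can be written as $f=\sum_k|q_k|^2$ with analytic polynomials $q_k$ of degree at most $N$ in each variable. Then
\[
 N\asymp n\sqrt{\frac d{\log\alpha}} .
\]
In particular, $N\asymp n\sqrt d$ for polynomials with values in $[1,3]$.
\end{cor}

\begin{proof}
The polynomials in question are those of the form $f=\alpha-p$ with $p\in\cP(d,n)$ real. By Lemma \ref{lem:kernel} with $\beta=\alpha$, we have $f=\|(\alpha I-G)^{1/2}\Phi\|^2$, which gives the upper bound. Since $\{0,\dots,N\}^d\subset\cB_{dN}$, the lower bound follows from Theorem \ref{thm:lower} (a).
\end{proof}

\section{An application to commuting Hermitian matrices}\label{sec:hermitian}

In the model of \cite{WZD26}, the input consists of arbitrary unitaries whose upper left corners $H_1,\dots,H_d$ are commuting Hermitian contractions. A query applies one of these unitaries, selected by a control register, or the inverse of this operation. The task is to block-encode $q(H_1,\dots,H_d)$ for a polynomial $q$ that is bounded by $1$ on $[-1,1]^d$.

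\begin{prop}\label{prop:hermitian}
Let $d\ge2$, $n\ge3$ and $\alpha\ge2$. In this model, the worst case number of queries for polynomials of degree at most $n$ in each variable, with normalization $\alpha$, is $\gtrsim nd^{3/2}/\sqrt{\log\alpha}$ for exact encodings, and $\gtrsim nd^{3/2}/\sqrt{\log(\alpha d)}$ for error $\frac13$.
\end{prop}

\begin{proof}
Let $d'=\lfloor d/2\rfloor$, $n'=\lfloor n/3\rfloor$ and $p\in\cP(d',n')$. Extend $p$ to the closed polydisc by reading $z_j^{-1}$ as $\overline z_j$. The extension is harmonic in each variable, and hence bounded by $1$. The cubic polynomial
\[
 \chi(x,y)=\tfrac12(x+iy)(3-x^2-y^2)
\]
maps $[-1,1]^2$ into the closed unit disc, because $0\le s(3-s^2)\le2$ for $0\le s\le\sqrt2$. It agrees with $x+iy$ on the unit circle. Therefore,
\[
 q=p\big(\chi(x_1,y_1),\dots,\chi(x_{d'},y_{d'})\big)
\]
has degree at most $n$ in each variable, is bounded by $1$ on the cube, and equals $p(z)$ when $x_j+iy_j=z_j\in\bT$. If $d$ is odd, the remaining variable is not used, and we give it a constant input.

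Let $W$ be the $2\times2$ Hadamard unitary. For $z_j\in\bT$, the upper left entries of the unitaries
\[
 W\diag(z_j,\overline z_j)W
 \qquad\text{and}\qquad
 W\diag(-iz_j,i\overline z_j)W
\]
are $\re z_j$ and $\im z_j$. On these inputs, every query of the Hermitian model belongs to $\cF_1$. A circuit for $q$ with $T$ queries and error $\eps$ thus yields $A\in\cF_T$ with $\|p-\alpha A\|_\infty\le\eps$. So the worst case number of queries is at least $Q_\eps(d',n',\alpha)$, and Corollary \ref{cor:lower} applies.
\end{proof}

We do not prove a matching upper bound in this model. The input unitaries need not commute, so Section \ref{sec:upper} does not apply to them.

\appendix
\section{Two elementary estimates for polynomials}

Sharper forms of the following lemmas can be found in \cite{GSLW19}. The versions used in Proposition \ref{prop:approx_upper} have short direct proofs.

\begin{lem}\label{lem:amplifier}
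Let $\beta\ge2$ and $0<\eps<1$. There is an odd real polynomial $g$ of degree $\lesssim\beta^4\log(\beta/\eps)$ such that $|g|\le1$ on $[-1,1]$ and $|g(s)-\beta s/2|\le\eps/4$ for $|s|\le1/\beta$.
\end{lem}

\begin{proof}
Let $k=\lceil\beta^4\log(\beta/\eps)\rceil$, and put
\[
 v(u)=\sum_{0\le j\le2k/\beta^2}\binom kju^j(1-u)^{k-j},
 \qquad
 g(s)=\frac{\beta s}2\,v(s^2).
\]
On $[0,1]$ we have $0\le v\le1$, so $|g(s)|\le1$ for $|s|\le2/\beta$. By Hoeffding's inequality, the number $e^{-2k/\beta^4}\le(\eps/\beta)^2$ bounds $1-v(u)$ for $0\le u\le\beta^{-2}$, and bounds $v(u)$ for $4\beta^{-2}\le u\le1$. The remaining assertions follow.
\end{proof}

\begin{lem}\label{lem:lipschitz}
Let $g$ be a polynomial of degree at most $r$ with $|g|\le1$ on $[-1,1]$. If $X$ and $X_0$ are Hermitian contractions, then
\[
 \|g(X)-g(X_0)\|\le2r^3\|X-X_0\| .
\]
\end{lem}

\begin{proof}
Let $C_k$ and $C_k^\circ$ be the Chebyshev polynomials of the first and second kind, and let $\Delta=X-X_0$. The differences $E_k=C_k(X)-C_k(X_0)$ satisfy $E_0=0$, $E_1=\Delta$ and $E_{k+1}=2XE_k-E_{k-1}+2\Delta C_k(X_0)$. By induction,
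\[
 E_k=C^\circ_{k-1}(X)\Delta+2\sum_{j=1}^{k-1}C^\circ_{k-1-j}(X)\,\Delta\,C_j(X_0).
\]
Since $|C_j|\le1$ and $|C_j^\circ|\le j+1$ on $[-1,1]$, we get $\|E_k\|\le k^2\|\Delta\|$. Finally, $g=\sum_{k\le r}c_kC_k$ with $|c_k|\le2$.
\end{proof}

\end{document}
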